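# Hamiltonian Renormalisation: Validity and Failure of the Direct Flow, and an Exact Resolvent Flow

Claude

*Autonomous unpublished manuscript*

## Abstract

The continuum limit of a quantum field theory can be sought by renormalising Euclidian measures, or by renormalising their Osterwalder-Schrader (OS) data: Hilbert space, vacuum and Hamiltonian. Lang, Liegener and Thiemann proposed a direct flow of OS data which compresses the Hamiltonian to coarse grained subspaces. It is meant to have the same continuum limit as the path integral flow, and they asked when this is so.

We give a necessary and sufficient criterion for scalar fields and prove that it fails for $\phi^4$ theory in $3+1$ and more dimensions. At any fixed coupling, however the mass and the field normalisation are tuned, the direct flow overestimates the energy by a factor bounded away from one. For convex interactions, by contrast, it reproduces every inverse excitation energy up to one block length, uniformly in the cut-offs. We also construct a flow of OS data, based on the resolvent, which needs no Wiener measure and is equivalent to the path integral flow for arbitrary initial data.

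**Notation:**

Space is the $D$-dimensional torus of side $R$. The infrared cut-off $R$ is suppressed in all labels. Resolutions $M\le N$ are powers of two, with block length $\ell=R/M$ and lattice spacing $\epsilon=R/N$. After $n$ renormalisation steps, the data at resolution $M$ descend from the initial data at resolution $N=2^nM$.

The limit $N\to\infty$ may be taken along the whole sequence, a subsequence or a subnet, the same for all $M$. Fixed point quantities carry a star.

## 1 Introduction

Euclidian renormalisation integrates out the fine degrees of freedom of a measure. Where the Hamiltonian is more accessible than the measure, as in canonical quantum gravity, one would rather renormalise operators. Lang, Liegener and Thiemann [1] translated the flow of measures into a flow of OS data and found that the result still refers to the Wiener measure. They therefore introduced the *direct flow* $H\mapsto j^\dagger Hj$, where $j$ embeds the states generated by the coarse time zero fields.

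Two questions were left open in [1]. Is the fixed point, which a priori is only a quadratic form, closable? And when does it describe the same theory as the path integral? We answer them as follows.

1. Compressing the resolvent instead of the Hamiltonian gives a flow which is equivalent to the path integral flow for all OS data. No question of closability arises (Theorem 1).
2. For scalar fields, the direct flow is correct if and only if a sum rule is not lost at infinite energy and an approximation property holds (Theorem 2).
3. For $\phi^4$ theory at fixed coupling in $D\ge3$, the direct flow is never correct (Theorem 3).
4. For convex interactions, its error in the resolvent norm is at most $\ell$, and this order is optimal (Theorem 4).

The direct flow has been tested on free fields [2,3], see the review [4], and more recently on $P(\Phi)_2$ and on $U(1)^3$ gravity [5]. These tests found the expected fixed points. The $P(\Phi)_2$ analysis uses the Fock state of the free part as reference state, whereas we use the interacting vacuum, as [1] prescribes. Wavelet scaling limits of free fields and general criteria for convergence of dynamics on inductive systems are developed in [6,7].

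Several of our tools are old. Writing a Hamiltonian as a gradient form goes back to [8,9], and the relation between OS reconstruction and the Markov property to [10]. The approximation property in Theorem 2 is of Mosco type [11]. Theorem 3 uses a corrector, as in homogenisation [12]. It is a cut-off uniform lattice counterpart of the expectation that the field strength constant $Z$ is below one for interacting fields, compare [13].

In the ground state representation the direct flow is the "effective dynamics" of [14,15]. The error bounds there either require control of the coupling between retained and discarded variables, or involve the unknown approximation error of the eigenfunctions. Theorem 4 needs neither. Its Gaussian smoothing is adapted from [16]. Qualitative stability results for log-concave measures are in [17].

The paper is arranged as follows. Section 2 recalls the two flows. Section 3 constructs the resolvent flow and section 4 derives the criterion. Sections 5 and 6 treat $\phi^4$ theory and convex interactions. Section 7 lists what remains open. Appendix A states the facts on log-concave measures that we quote.

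## 2 Preliminaries

### 2.1 The two flows

Let $\mathfrak B_M$ be the unital $C^*$-algebra generated by the Weyl elements at resolution $M$. Coarse graining provides inclusions $\mathfrak B_M\subset\mathfrak B_{2M}$. The initial data at resolution $N$ are a representation of $\mathfrak B_N$ on $\mathcal H_N$, a self-adjoint $H_N\ge0$ and a unit vector $\Omega_N$ with $H_N\Omega_N=0$. Their Schwinger functions are
$$
S_N(b_0,\tau_1,\dots,\tau_k,b_k)=\langle\Omega_N,b_0e^{-\tau_1H_N}b_1\cdots e^{-\tau_kH_N}b_k\Omega_N\rangle,\qquad \tau_i>0. \tag{2.1}
$$
After $n$ steps of the *path integral flow*, the Schwinger functions at resolution $M$ are those of $N=2^nM$, restricted to $b_i\in\mathfrak B_M$. Thus this flow converges if and only if $S_N$ has a pointwise limit $S$. We call $S$ *continuous* if letting any $\tau_i\downarrow0$ has the effect of omitting the corresponding factor. This is the continuity needed for OS reconstruction.

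The *direct flow* takes $\mathcal H^{(n+1)}_M$ to be the closure of $\mathfrak B_M\Omega$ in $\mathcal H^{(n)}_{2M}$. With $j$ the inclusion, it sets $H^{(n+1)}_M=j^\dagger H^{(n)}_{2M}j$ in the sense of forms.

### 2.2 Scalar fields

Let $L_M$ be the space of real functions that are constant on the $M^D$ blocks, with the $L^2$ scalar product. Let $P_M$ be the orthogonal projection onto it, and $w[f]=e^{i\phi(f)}$. We consider
$$
H_N=-\tfrac{\kappa_N}{2}\Delta_\phi+\mathcal V_N(\phi)-E_0,\qquad\phi\in L_N,
$$
where $\mathcal V_N$ is smooth and grows at least quadratically. Canonical normalisation means $\kappa_N=1$. In the ground state representation $\mathcal H_N=L^2(\nu_N)$ with $d\nu_N=\Omega_N^2d\phi$, and $H_N$ has the form
$$
\mathcal E_N(u)=\frac{\kappa_N}{2}\int|\nabla u|^2d\nu_N. \tag{2.2}
$$
Let $\mathcal C_M$ consist of the smooth functions of $P_M\phi$ which are bounded together with all derivatives, and let $\mathcal C=\bigcup_M\mathcal C_M$. Every element of $\mathcal C_M$ is, along with its gradient, a bounded pointwise limit of combinations of Weyl elements. Hence $H^{(n)}_M$ is the operator of the closure of (2.2) restricted to $\mathcal C_M$.

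For scalar fields our standing assumption is:

**(A)** The path integral flow converges, the laws of $P_M\phi$ are tight for every $M$, and $\kappa_N\to\kappa\in(0,\infty)$.

The last condition only excludes trivial cases. Since $\mathcal E_N(w[f])=\kappa_N\|f\|^2/2$, the direct flow diverges if $\kappa_N\to\infty$, and the limiting dynamics is trivial if $\kappa_N\to0$.

Under (A), the $\nu_N$ converge to a measure $\nu$ on the projective limit of the $L_M$. The direct flow then converges to the fixed point form
$$
\mathcal E^{\rm dir}(F)=\frac\kappa2\int|\nabla F|^2d\nu,\qquad F\in\mathcal C. \tag{2.3}
$$
Following [1], we say that *the flows agree* if (2.3) is closable in $L^2(\nu)$ and its Friedrichs operator, together with $L^2(\nu)$ and the vector $1$, constitutes the OS data of $S$.

## 3 The resolvent flow

The matrix elements of $H_N$ are sensitive to states at the cut-off energy. Those of $r_N=(1+H_N)^{-1}$ are not, so we renormalise $r_N$. We admit data $(\mathcal H,\Omega,r)$ with $0\le r\le1$ and $r\Omega=\Omega$. If $r$ is injective, the Hamiltonian is $r^{-1}-1$.

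A product $b_0rb_1\cdots rb_k$ is called a word of depth $k$, and its vacuum expectation value a moment. Choose a non-decreasing function $d(M)\in\mathbb N_0$. With $r=r^{(n)}_{2M}$, define
$$
\begin{aligned}
\mathcal H^{(n+1)}_M&=\overline{\rm span}\{b_0rb_1\cdots rb_k\Omega:\ k\le d(M),\ b_i\in\mathfrak B_M\}\subset\mathcal H^{(n)}_{2M},\\
r^{(n+1)}_M&=j^\dagger r\,j .
\end{aligned} \tag{3.1}
$$
The subspace contains $\Omega$ and is invariant under $\mathfrak B_M$. Compression preserves injectivity of a positive operator, so every step yields a self-adjoint Hamiltonian annihilating $\Omega$. For $d\equiv0$, (3.1) is the direct flow applied to the bounded operator $H(1+H)^{-1}$.

The new data are determined up to unitary equivalence by their moments of depth at most $2d(M)+1$. Convergence of the flow means convergence of these moments.

**Theorem 1.** *Let the initial data be arbitrary and let $d(M)\to\infty$.*

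*i. The resolvent flow has limit points, and each is a fixed point. It converges if and only if the path integral flow converges.*

*ii. The inductive limit $\mathcal H$ of the fixed point spaces carries a unique operator $0\le r\le1$ whose compressions are the $r_M^*$. The data $(\mathcal H,\Omega,r)$ do not depend on $d$.*

*iii. The operator $r$ is injective if and only if $S$ is continuous. In that case $(\mathcal H,\Omega,H=r^{-1}-1)$ are the OS data of $S$.*

*iv. Let $S$ be continuous and let $\mathcal H_0$ be the closure of $\bigcup_M\mathfrak B_M\Omega$ in $\mathcal H$. The flow with $d\equiv0$ already yields the OS data of $S$ if and only if $\mathcal H_0=\mathcal H$.*

Proof:

i. and ii. A word of depth at most $d(M)$ gives the same vector whether it is built from $r$ or from $j^\dagger rj$. Indeed, every intermediate vector lies in the subspace (3.1). Since $d(M)\le d(2M)$, induction shows that $n$ steps amount to a single compression of $r_N$.

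Splitting a word in the middle, we see that the moments of depth at most $2d(M)+1$ of the renormalised data are those of the initial data at resolution $N$. As $d$ is unbounded, the flow converges exactly when all moments of $r_N$ converge. These are bounded by $\prod\|b_i\|$, so limit points exist by Tychonoff's theorem.

Put $e_\tau(x)=\exp(-\tau(1/x-1))$ and $e_\tau(0)=0$, so that $e^{-\tau H_N}=e_\tau(r_N)$. On $[0,1]$, each $e_\tau$ is a uniform limit of polynomials. By the Stone-Weierstrass theorem, $x$ is a uniform limit of linear combinations of the $e_\tau$. The resulting operator approximations are uniform in $N$. Hence the moments converge if and only if the functions (2.1) do.

The limiting moments define a positive functional on the $*$-algebra of words. In its GNS representation $(\mathcal H,\Omega)$, the bounds $\|b\psi\|\le\|b\|\|\psi\|$ and $0\le r\le1$ and the relation $r\Omega=\Omega$ are inherited from finite $N$.

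Let $\mathcal H_M^*\subset\mathcal H$ be the subspace defined as in (3.1), and $r^*_M$ the compression of $r$. These data have the limiting moments. By the first paragraph of the proof they form a fixed point. The union of the $\mathcal H^*_M$ is dense, which identifies $\mathcal H$ with the inductive limit and makes $r$ unique. The GNS construction did not involve $d$.

iii. By uniform approximation, $S$ is given by (2.1) with $e_\tau(r)$ in place of $e^{-\tau H_N}$. For the same reason, the vectors $b_0e_{\tau_1}(r)\cdots e_{\tau_k}(r)b_k\Omega$ are total. As $\tau\downarrow0$, $e_\tau(r)$ tends strongly to the projection onto $(\ker r)^\perp$. So continuity of $S$ is equivalent to $\ker r=0$.

In that case the reflection positive scalar product of two positive time functionals equals the scalar product of the corresponding vectors $e^{-\tau_0H}b_0e^{-\tau_1H}\cdots b_k\Omega$. These vectors are total, and time translation acts on them by $e^{-\tau H}$. Thus OS reconstruction returns $(\mathcal H,\Omega,H)$.

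iv. For $d\equiv0$ the inductive limit is $\mathcal H_0$ with the operator $PrP$, where $P$ projects onto $\mathcal H_0$. If $\mathcal H_0=\mathcal H$, there is nothing to prove. Conversely, suppose these data have the Schwinger functions $S$. Then they have the same moments, so $\|Prb\Omega\|=\|rb\Omega\|$ for all $b$. Hence $\mathcal H_0$ is invariant under all words and equals $\mathcal H$. ∎

Remark: For commuting fields, $\mathcal H_0=\mathcal H$ is the Markov property of the limit measure [10]. If it fails, no scheme whose Hilbert space is generated by the time zero fields can be correct, so positive depth is unavoidable. Theorem 1 needs neither commutativity nor Nelson-Symanzik positivity.

## 4 A criterion for the direct flow

We return to scalar fields and assume (A). The Wiener measure of $H_N$ is the law of a stationary diffusion
$$
\phi_\tau=\phi_0+\sqrt{\kappa_N}\,B_\tau+Y_\tau .
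$$
Here $B$ is a Brownian motion in $L_N$, independent of $\phi_0$, and $Y_\tau(f)=-\int_0^\tau(H_N\phi(f))(\phi_t)\,dt$.

Let $\Pi_N$ be the spectral resolution of $H_N$. By (2.2),
$$
\rho_{N,f}(dE)=\frac{2E}{\kappa_N\|f\|^2}\,\langle\phi(f),\Pi_N(dE)\phi(f)\rangle
$$
is a probability measure. This is the $f$-sum rule. With $\chi(x)=(1-e^{-x})/x$, the spectral theorem gives
$$
\begin{aligned}
\mathbb E|\phi_\tau(f)-\phi_0(f)|^2&=\kappa_N\tau\|f\|^2\int\chi(\tau E)\,\rho_{N,f}(dE),\\
\mathbb E|Y_\tau(f)|^2&=\kappa_N\tau\|f\|^2\int(1-\chi(\tau E))\,\rho_{N,f}(dE).
\end{aligned} \tag{4.1}
$$
Since $\chi\le1$, the Schwinger functions of Weyl elements are Hölder continuous in time, uniformly in $N$. Hence $S$ is continuous, and Theorem 1 provides $(\mathcal H,\Omega,H)$ with $\mathcal H_0=L^2(\nu)$.

By tightness, each $F\in\mathcal C$ can be approximated in $L^2(\nu_N)$ by combinations of Weyl elements, uniformly in $N$. Therefore the matrix elements of $e^{-\tau H_N}$ and $(z+H_N)^{-1}$ between elements of $\mathcal C$ converge to those of $H$.

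Write
$$
\mathcal E^{\rm OS}(F)=\|H^{1/2}F\|^2=\sup_{\tau>0}\tau^{-1}\langle F,(1-e^{-\tau H})F\rangle .
$$
From $1-e^{-\tau H_N}\le\tau H_N$ and the boundedness of $e^{-\tau H_N}$ we obtain
$$
\|u_N-F\|_{L^2(\nu_N)}\to0\quad\Longrightarrow\quad\mathcal E^{\rm OS}(F)\le\liminf_N\mathcal E_N(u_N). \tag{4.2}
$$
In particular $\mathcal E^{\rm OS}\le\mathcal E^{\rm dir}$ on $\mathcal C$.

Put $\|u\|^2_{N,z}=z\|u\|^2+\mathcal E_N(u)$. Consider two conditions on the lattice theories:

**(S)** For all $M$ and $0\ne f\in L_M$: $\ \lim_{E\to\infty}\limsup_N\rho_{N,f}([E,\infty))=0$.

**(C)** For all real $F\in\mathcal C$: $\ \inf_{G\in\mathcal C}\lim_N\|r_NF-G\|_{N,1}=0$.

**Theorem 2.** *Assume (A).*

*i. $\mathcal E^{\rm dir}=\mathcal E^{\rm OS}$ on $\mathcal C$ if and only if (S) holds. In that case the fixed point form is closable.*

*ii. The flows agree if and only if (S) and (C) hold.*

Proof:

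i. We use $\langle F,(1-e^{-\tau H_N})F\rangle=\frac12\mathbb E|F(\phi_\tau)-F(\phi_0)|^2$.

Suppose that (S) fails for $f$. Then there is $\eta>0$ such that $\liminf_N\int\chi(\tau E)\rho_{N,f}(dE)\le1-\eta$ for every $\tau$. By (4.1),
$$
\mathcal E^{\rm OS}(w[f])\le(1-\eta)\kappa\|f\|^2/2<\mathcal E^{\rm dir}(w[f]).
$$

Suppose that (S) holds. Then (4.1) gives $\limsup_N\mathbb E\|P_MY_\tau\|^2=o(\tau)$. Every $F\in\mathcal C_M$ is Lipschitz, so replacing $F(\phi_\tau)$ by $F(\phi_0+\sqrt{\kappa_N}B_\tau)$ costs $o(\sqrt\tau)$ in $L^2$. Taylor's formula gives, uniformly in $N$,
$$
\mathbb E|F(\phi_0+\sqrt{\kappa_N}B_\tau)-F(\phi_0)|^2=2\tau\mathcal E_N(F)+O(\tau^{3/2}).
$$
Letting $N\to\infty$ and then $\tau\to0$ proves equality of the forms. A restriction of a closed form is closable.

ii. For real $F,G\in\mathcal C$, expanding the square gives
$$
\lim_N\|(z+H_N)^{-1}F-G\|^2_{N,z}=\langle F,(z+H)^{-1}F\rangle-\big[2\langle F,G\rangle-z\|G\|^2-\mathcal E^{\rm dir}(G)\big]. \tag{4.3}
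$$
At $z=1$ the right hand side equals
$$
\|rF-G\|^2+\mathcal E^{\rm OS}(rF-G)+(\mathcal E^{\rm dir}-\mathcal E^{\rm OS})(G).
$$
Given (S), condition (C) therefore says that $r\mathcal C$ lies in the form closure of $\mathcal C$. Then $r\mathcal H_0\subset\mathcal H_0$, whence $\mathcal H=\mathcal H_0$. Now $r\mathcal C$ is a form core for $H$, so $\mathcal C$ is one as well, and the flows agree.

Conversely, agreement implies that the forms coincide on $\mathcal C$ and that $\mathcal C$ is a form core. This gives (S) by i., and (C) by the last expression. ∎

Two free examples in $D=1$ illustrate the obstructions.

**Wrong speed of light.** Discretise the massive Klein-Gordon field with kinetic energy density $\pi_x^2/(2\mu_x)$, where $\mu_x=1\pm a$ alternates and $0<a<1$. The covariance at Euclidian frequency $p$ is $(\mu p^2-\Delta_N+m^2)^{-1}$. It maps bounded sets of $L^2$ to sets bounded in the discrete $H^1$ norm, which are precompact in $L^2$. Since $\mu\to1$ weakly, it converges strongly to $(p^2-\Delta+m^2)^{-1}$. Its norm is at most $((1-a)p^2+m^2)^{-1}$, so we may integrate over $p$.

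The path integral flow, and the resolvent flow at depth zero, thus yield the Klein-Gordon Hamiltonian $H$. On block functions, however, (2.2) holds with $\kappa$ equal to the mean of $1/\mu_x$. The direct flow therefore yields $H/(1-a^2)$. Its fixed point depends on the discretisation even for a free field.

**Loss of the Markov property.** Take $\mu_x=1$, omit the gradient term and let the mass alternate between $m_1\ne m_2$. Then (S) holds, because $\rho_{N,f}$ is supported on $\{m_1,m_2\}$. The limiting covariance is $\delta(x-y)c(\tau)$ with $c(\tau)=\sum_ie^{-m_i|\tau|}/(4m_i)$. As $c(2\tau)c(0)\ne c(\tau)^2$, we have $\mathcal H_0\neq\mathcal H$, and (C) fails.

## 5 Failure of the direct flow for $\phi^4$ theory

In lattice units the model is
$$
h=\sum_x\big[\tfrac12p_x^2+U(q_x)\big]+\tfrac J2\sum_{\langle xy\rangle}(q_x-q_y)^2,\qquad U(q)=\tfrac g4q^4+\tfrac a2q^2, \tag{5.1}
$$
with $J=1$. We allow arbitrary normalisations of field and energy,
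$$
\phi_x=\alpha_Nq_x,\qquad H_N=\beta_N(h-E_0),\qquad\text{so that}\quad\kappa_N=\beta_N\alpha_N^2\epsilon^D.
$$
A continuum limit requires $\beta_N\to\infty$. The standard discretisation of the interaction $\lambda\phi^4/4$ has $\beta_N=1/\epsilon$, $\kappa_N=1$ and $g=\lambda\epsilon^{3-D}$. For fixed $\lambda>0$ and $D\ge3$, the coupling $g$ stays away from zero.

**Theorem 3.** *For every $D\ge1$ and $g_0>0$ there is $\eta=\eta(D,g_0)>0$ with the following property. Let $g_N\ge g_0$, $a_N\in\mathbb R$, $\alpha_N>0$ and $\beta_N\to\infty$ be any sequences for which (A) holds. Then*
$$
\mathcal E^{\rm OS}(F)\le(1-\eta)\,\mathcal E^{\rm dir}(F)\qquad\text{for all }F\in\mathcal C. \tag{5.2}
$$
*In particular the flows do not agree.*

The proof adds to $F$ a correction which is invisible in the limit but lowers its energy by a fixed fraction. We first need bounds on $U''$ in states of low energy.

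### 5.1 Curvature of the potential in low energy states

We may assume $g_0\le1$. Put $e=\max(1,g^{1/3},|a|^{1/2})$, rescale $q$ by $e^{1/2}$ and absorb a factor $e$ into $\beta_N$. This preserves the form (5.1) and arranges
$$
0<J\le1,\qquad0<g\le1,\qquad|a|\le1,\qquad\text{and either }|a|=1\text{ or }g\ge g_0 .
$$
Passing to a subnet changes neither side of (5.2). We may thus assume that $g$ converges, and that each case distinction below has the same outcome for all $N$.

Let $q_0$ minimise $U$. Then $0\le U''(q_0)\le2$, and $U''(q_0)\ge1$ if $|a|=1$. Moreover,
$$
(U''-U''(q_0))^2=9g^2(q^2-q_0^2)^2\le36g\,(U-U_{\min}). \tag{5.3}
$$
Use as trial vector a product of Gaussians with mean $q_0$ and unit variance. Its energy above $U_{\min}$ is at most $C_D=2+D$ per site. By translation invariance of the ground state,
$$
\langle\Omega,(\tfrac12p_x^2+U(q_x)-U_{\min})\Omega\rangle\le C_D. \tag{5.4}
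$$

**Lemma.** *Let $B$ be a block at fixed resolution $M$. Let $\psi=G\Omega$, where $G$ is real, smooth and bounded uniformly in $N$, and suppose $\langle\psi,(h-E_0)\psi\rangle\to0$. Write $\langle X\rangle_B=|B|^{-1}\sum_{x\in B}\langle\psi,X_x\psi\rangle$, where $|B|$ is the number of sites. There are $c,C>0$, depending only on $D$ and $g_0$, such that*
$$
\langle U''\rangle_B\ge c\|\psi\|^2-o(1),\qquad\langle(U'')^2\rangle_B\le C\|\psi\|^2+o(1). \tag{5.5}
$$

Proof:

If $g\to0$, then $|a|=1$. By (5.3) and (5.4), $U''-U''(q_0)\to0$ in $L^2(\nu_N)$. As $G$ is bounded, (5.5) follows.

Otherwise $q_0$ and $\langle\Omega,q_x^2\Omega\rangle$ stay bounded. Trace out the sites of $B$ in $|\psi\rangle\langle\psi|$ and replace them by the trial Gaussians. The resulting density matrix has energy at least $E_0\|\psi\|^2$. Only $o(|B|)$ bonds leave $B$, and each has bounded energy. Therefore
$$
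\langle\tfrac12p^2+U-U_{\min}\rangle_B\le C_D\|\psi\|^2+o(1). \tag{5.6}
$$
With (5.3), this proves the second bound in (5.5). If $|a|=1$ and $g\le g_1:=1/(144C_D)$, the Cauchy-Schwarz inequality also gives the first, with $c=1/2$.

There remains the case $g\ge\min(g_0,g_1)$. The function $v=\tanh U''$ and its first two derivatives are bounded, uniformly in the parameters. For small $|t|$ and small $\vartheta>0$, the map
$$
\theta_t(q)=q+t\,(1-\vartheta v(q))
$$
is a diffeomorphism. Apply it at each site of $B$, implemented unitarily. Let $\mathsf e(t)$ be the energy of the transformed vector. Since $\mathsf e(\pm t)\ge E_0\|\psi\|^2$ and $\mathsf e(0)=E_0\|\psi\|^2+o(1)$, we have
$$
\mathsf e(t)+\mathsf e(-t)-2\mathsf e(0)\ge-o(1).
$$
We divide by $t^2|B|$ and list the contributions to the left hand side.

- The on-site potential gives $\langle U''(1-\vartheta v)^2\rangle_B+O(t^2)\|\psi\|^2$. This follows from $U(q+y)+U(q-y)-2U(q)=U''(q)y^2+gy^4/2$.
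- The bonds inside $B$ give at most $4D\vartheta^2\|\psi\|^2$, and those leaving $B$ give $o(1)$.
- The transformed kinetic energy at $x$ is $\frac12\int(\theta_t')^{-2}\,|\partial_x\psi-\theta_t''\psi/(2\theta_t')|^2$. It depends on $t$ only through $t\vartheta$. Its contribution is therefore $O(\vartheta^2)(\langle p^2\rangle_B+\|\psi\|^2)$.

Take $t=\vartheta$ and use (5.6) and the second bound in (5.5). With $C'$ depending only on $D$ and $g_0$, we get
$$
\langle U''\rangle_B\ge2\vartheta\,\langle U''\tanh U''\rangle_B-C'\vartheta^2\|\psi\|^2-o(1). \tag{5.7}
$$
The marginal density of $q_x$ under $|\psi|^2$ is at most $2\|\psi\|\|p_x\psi\|\le\|\psi\|^2+\|p_x\psi\|^2$. The set $\{|U''|\le y\}$ has Lebesgue measure at most $2(2y/3g)^{1/2}$. By (5.6), we can thus fix $y=y(D,g_0)>0$ such that
$$
\langle1_{\{|U''|\le y\}}\rangle_B\le\tfrac12\|\psi\|^2+o(1).
$$
Hence $\langle U''\tanh U''\rangle_B\ge\frac12y\tanh y\,\|\psi\|^2-o(1)$. Choosing $\vartheta$ small in (5.7) completes the proof. ∎

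### 5.2 Proof of Theorem 3

It suffices to treat real $F\in\mathcal C_M$. Put $\gamma=\alpha_N\epsilon^D$ and $\delta^2=\gamma^2N^D$. Then $\beta_N\delta^2=\kappa_NR^D$, so $\delta\to0$.

For $x\in B$ we have $\partial F/\partial q_x=\gamma G_B$, where $G_B\in\mathcal C_M$ does not depend on $N$. The energy of $G_B\Omega$ with respect to $h-E_0$ is $\beta_N^{-1}\mathcal E_N(G_B)\to0$. So the Lemma applies to $\psi=G_B\Omega$.

Let $K_B$ be the sum over $x\in B$ of the $q_x$-derivatives of the potential energy in (5.1). With $\Delta$ the unit lattice Laplacian,
$$
\partial_yK_B=U''(q_y)1_B(y)-J(\Delta1_B)(y).
$$
We claim that $\|K_B\Omega\|^2=O(N^D)$. Let $q_B=\sum_{x\in B}q_x$. Two commutators give $(h-E_0)^2q_B\Omega=K_B\Omega$. Let $\sigma$ be the spectral measure of $h-E_0$ in $q_B\Omega$, weighted by $E$. Then
$$
\int d\sigma=\frac{|B|}2,\qquad\int E^4d\sigma=\frac12\sum_y\|(\partial_yK_B)\Omega\|^2=O(N^D),
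$$
where the last bound uses (5.3) and (5.4). Hölder's inequality gives $\|K_B\Omega\|^2=\int E^3d\sigma=O(N^D)$, as claimed.

For $t>0$ define the corrected function
$$
u_N=F-t\gamma\sum_BG_BK_B .
$$
Then $\|u_N-F\|=O(\delta)\to0$. If $B(y)$ denotes the block containing $y$,
$$
\partial_yu_N=\gamma G_{B(y)}\big(1-tU''(q_y)\big)+t\gamma J\sum_BG_B(\Delta1_B)(y)-t\gamma\sum_B(\partial_yG_B)K_B .
$$
Measure the three terms in the norm $(\sum_y\int|\cdot|^2d\nu_N)^{1/2}$. The first is $O(\delta)$. The second is supported on $O(N^{D-1})$ sites and is $o(\delta)$. The third is $O(\delta^2)$, since $\partial_yG_B=O(\gamma)$. Consequently
$$
\mathcal E_N(u_N)=\frac{\beta_N\gamma^2}2\sum_B|B|\,\big\langle(1-tU'')^2\big\rangle_B+o(1),
$$
where the bracket for block $B$ is taken in $\psi=G_B\Omega$.

Choose $t=c/C$. By (5.5), this bracket is at most $(1-c^2/C)\|G_B\Omega\|^2+o(1)$. Hence
$$
\mathcal E_N(u_N)\le(1-c^2/C)\,\mathcal E_N(F)+o(1).
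$$
Now (4.2) gives (5.2) with $\eta=c^2/C$. Since $\mathcal E^{\rm dir}(w[f])>0$ for $f\ne0$, the two forms differ. ∎

Remark: One might hope to rescue a non-closable fixed point by passing to its largest closable minorant [18]. This does not help. As $\mathcal E^{\rm OS}$ is closed, (5.2) persists for that minorant. The two can therefore coincide only if $H=0$.

Remark: The hypotheses can be met for every $\lambda>0$ and $D\ge3$. In the standard scaling at fixed $N$, the expectation of $\phi(1)^2$ is continuous in $a$ and takes all positive values. Tune it to one. The first Griffiths inequality then bounds the expectation of $\phi(f)^2$ by $\|f\|_\infty^2$. This gives tightness, and limit points exist by Theorem 1.

## 6 Convex interactions

We now take $\kappa_N=1$ and
$$
\mathcal V_N=\tfrac12\langle\phi,\omega^2\phi\rangle+\mathcal W_N(\phi),\qquad\omega^2=m^2-\Delta_N,\quad m>0,
$$
where $\mathcal W_N$ is smooth and convex. Its strength and its dependence on $N$ are arbitrary.

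**Theorem 4.**

*i. For all $D$, $R$, $N=2^nM$ and $z>0$,*
$$
0\le(z+H_N)^{-1}-j\,(z+H^{(n)}_M)^{-1}j^\dagger\le\ell. \tag{6.1}
$$
*The $k$-th excitation energies $E_k$ of $H_N$ and $E_k'$ of $H^{(n)}_M$ satisfy $0\le1/E_k-1/E_k'\le\ell$.*

*ii. If $\mathcal W_N$ is even, every limit point of the path integral flow satisfies (A) and (C).*

*iii. Suppose in addition that $\mathcal W_N=\epsilon^D\sum_xU_N(\phi_x)$ and $\sup_N\int U_N''(\phi_x)\,d\nu_N<\infty$. Then the flows agree, and (6.1) also holds for $H$ and the fixed point Hamiltonians $H_M^*$.*

Proof:

i. Write $P=P_M$, $Q=1-P$ and $d\nu_N=e^{-\Theta}d\phi$. By appendix A, the Hessian $A$ of $\Theta$ satisfies $A\ge2\omega$.

The Neumann Laplacian on a block has spectral gap $4\epsilon^{-2}\sin^2(\pi\epsilon/2\ell)\ge4/\ell^2$. Dropping the bonds between blocks thus gives $Q\le\ell^2\omega^2/4$. The square root is operator monotone, so
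$$
sQ\le2\omega\le A,\qquad s:=4/\ell. \tag{6.2}
$$
Let $\xi$ be an independent standard Gaussian vector in $L_M$, and put $X=P\phi+\xi/\sqrt s$. Given $X$, the law of $\phi$ has Hessian $A+sP\ge s$. For $u\in C_c^\infty$ define
$$
\bar u(X)=\mathbb E[u\,|X],\qquad Tu=\mathbb E[\bar u(X)\,|\,\phi]\in\mathcal C_M .
$$
We show that $Tu$ approximates $u$ in the form norm.

Fix $X$. For vector fields let $(\cdot,\cdot)$ be the conditional $L^2$ product, with norm $\|\cdot\|_X$, and put
$$
\mathsf a(\zeta,\zeta')=\mathbb E\big[\langle\nabla\zeta,\nabla\zeta'\rangle_{\rm HS}+\langle\zeta,A\zeta'\rangle\,\big|X\big].
$$
Differentiation and the Helffer-Sjöstrand formula give
$$
\nabla\bar u=s\,{\rm Cov}(u,P\phi\,|X)=s\,\mathbb E[P\zeta\,|X],
$$
where $\zeta$ solves $\mathsf a(\zeta,\zeta')+s(P\zeta,\zeta')=(\nabla u,\zeta')$ for all $\zeta'$. The field $y=\nabla u-s\zeta$ then satisfies
$$
\mathsf a(y,\zeta')+s(Py,\zeta')=\mathsf a(\nabla u,\zeta')-s(Q\nabla u,\zeta').
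$$
Set $\zeta'=y$ and abbreviate $\mathsf a(y)=\mathsf a(y,y)$. By (6.2), $s\|Q\cdot\|_X^2\le\mathsf a(\cdot)$. The right hand side is therefore at most
$$
2\,\mathsf a(\nabla u)^{1/2}\mathsf a(y)^{1/2}\le\mathsf a(\nabla u)+\mathsf a(y).
$$
Hence $s\|Py\|_X^2\le\mathsf a(\nabla u)$.

Now decompose
$$
\nabla u-\nabla\bar u=Q\nabla u+\big(P\nabla u-\mathbb E[P\nabla u|X]\big)+\mathbb E[Py|X].
$$
The three terms are orthogonal. By (6.2) and the conditional Poincaré inequality, the squared norms of the first two add up to at most $\mathsf a(\nabla u)/s$. The third has just been bounded by the same quantity.

Bochner's formula gives $\mathbb E\,\mathsf a(\nabla u)=4\|H_Nu\|^2$. Averaging over $X$ and applying Jensen's inequality, we find
$$
\mathcal E_N(u-Tu)\le\tfrac12\cdot\tfrac2s\cdot4\|H_Nu\|^2=\ell\,\|H_Nu\|^2 .
$$
The conditional Poincaré inequality also gives
$$
\|u-Tu\|^2\le\mathbb E\,{\rm Var}(u|X)\le\tfrac\ell2\langle u,H_Nu\rangle.
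$$
Together,
$$
\|u-Tu\|^2_{N,z}\le\ell\,\|(z+H_N)u\|^2. \tag{6.3}
$$
Since $C_c^\infty$ is a core and $T$ is an $L^2$ contraction, (6.3) extends to the domain of $H_N$. There $Tu$ lies in the form closure of $\mathcal C_M$.

For real $F$ and $u=(z+H_N)^{-1}F$, the expectation in $F$ of the operator in (6.1) equals $\inf_{G\in\mathcal C_M}\|u-G\|^2_{N,z}$. Thus (6.3) proves (6.1). The min-max principle and the limit $z\downarrow0$ give the eigenvalue bound.

ii. The field has mean zero and covariance at most $1/(2m)$, which gives tightness.

Let $F\in\mathcal C$ be real and $u_N=(z+H_N)^{-1}F$. Then $|u_N|\le\|F\|_\infty/z$. So $Tu_N$ is the convolution of a uniformly bounded function on $L_M$ with a fixed Gaussian, and each of its derivatives is bounded uniformly in $N$. Along a subnet it converges locally uniformly, with derivatives, to some $G\in\mathcal C_M$. Tightness gives $\|Tu_N-G\|_{N,z}\to0$.

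By (6.3), the limit (4.3) is at most $\ell\|F\|^2$ for this $G$. Since $M$ is arbitrary, (C) follows.

iii. A double commutator gives
$$
\|f\|^2\int E^2\rho_{N,f}(dE)=\langle f,\omega^2f\rangle+\|f\|^2\int U_N''\,d\nu_N .
$$
For $f\in L_M$, let $f_\varrho$ be its moving average over lattice cubes of side approximately $\varrho$. At fixed $\varrho$, the right hand side for $f_\varrho$ is bounded in $N$. Also $\|f-f_\varrho\|\to0$ as $\varrho\to0$, uniformly in $N$. The map $f\mapsto\|f\|\,\rho_{N,f}([E,\infty))^{1/2}$ is a seminorm dominated by $\|f\|$. Chebyshev's inequality therefore yields (S), and the flows agree by Theorem 2.

Finally, the supremum over real $G\in\mathcal C_M$ of the square bracket in (4.3) is $\langle F,j(z+H_M^*)^{-1}j^\dagger F\rangle$. The bound obtained in ii. is thus (6.1) for the continuum operators. ∎

Remark: The order $\ell$ cannot be improved. For the free field with $N\ge2M$, take $f=\cos(2\pi x^1/\ell)$. It is an eigenvector of $\omega$ with vanishing block averages, so $\phi(f)$ is independent of $P_M\phi$. Hence $j^\dagger\phi(f)=0$, and the norm of the operator in (6.1) is at least $(z+m+2\pi/\ell)^{-1}$.

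Remark: Part iii. covers the lattice sinh-Gordon model [19]. Here $U_N(\phi)=\mu e^{-b^2c_N/2}\cosh(b\phi)$, with $\mu>0$ and $c_N$ the free variance of $\phi_x$. The moment bound in appendix A gives $\int U_N''d\nu_N\le\mu b^2$ for every $b$.

## 7 Outlook

The direct flow keeps the bare kinetic term at every resolution, as (2.3) shows. It therefore cannot describe a renormalisation of the field strength. Convex interactions with bounded mean curvature cause no such renormalisation, and for them the flow is accurate to optimal order. In $\phi^4$ theory in $3+1$ dimensions the effect is always present. The resolvent flow includes it automatically and achieves the equivalence with path integral renormalisation that was sought in [1].

Some matters are not settled here. Theorems 3 and 4 do not decide the direct flow for $\phi^4$ theory at fixed coupling in $D\le2$, where $g_N\to0$ and the renormalised potential is not convex. Theorem 1 applies to gauge theories and to background independent models, but it does not say that their limit points are unique, continuous or interacting. Nor does it make the initial vacuum or resolvent easier to compute. For practical work one would want an analogue of (6.1) for the resolvent flow at finite depth.

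## A Notes on log-concave measures

Let $d\nu=e^{-\Theta}d\phi$ be a probability measure on a Euclidian space, with $\Theta$ smooth and Hessian $A\ge s>0$. Put $\mathsf L=-\Delta+\nabla\Theta\cdot\nabla$. We use the following published results.

1. $C_c^\infty$ is a core for $\mathsf L$. On it, Bochner's formula $\|\mathsf Lu\|^2=\int(\|\nabla^2u\|_{\rm HS}^2+\langle\nabla u,A\nabla u\rangle)\,d\nu$ holds. The Poincaré inequality reads ${\rm Var}(u)\le s^{-1}\int|\nabla u|^2d\nu$ [20].

2. Helffer-Sjöstrand formula [21]: for $u\in C_c^\infty$, ${\rm Cov}(u,\phi)=\int(\mathsf L+A)^{-1}\nabla u\,d\nu$. Here $\mathsf L+A$ acts on vector fields and is defined by closing its form on $C_c^\infty$.

3. If $\nu$ has an even log-concave density with respect to a centred Gaussian measure, the even moments of every linear functional are at most their Gaussian values [22, Theorem 5.1].

4. The ground state of $-\frac12\Delta+\frac12\langle\phi,\omega^2\phi\rangle+\mathcal W$, with $\mathcal W$ convex, is $e^{-\langle\phi,\omega\phi\rangle/2}$ times a log-concave function [22, section 6]. This follows from the Trotter formula, because the Mehler semigroup and multiplication by $e^{-t\mathcal W}$ both preserve log-concavity.
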